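\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathsf D}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The large Davenport constant of $C_n\rtimes_s C_m$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D60 (primary), 11B75, 11P70 (secondary)}
\keywords{Zero-sum problem, large Davenport constant, metacyclic group, Frobenius group}

\begin{document}

\begin{abstract}
The large Davenport constant $\D(G)$ of a finite group $G$ is the greatest length of a product-one sequence over $G$ that cannot be split into two product-one sequences. Its value is known for groups with a cyclic subgroup of index $2$ and for groups of order $pq$. We consider the groups $C_n\rtimes_s C_m$ with $\gcd(m,n)=1$ in which $s$ has the same order $e\ge2$ modulo every prime divisor of $n$, and prove that $\D(G)=n+mn/e$ for all but finitely many of them. In particular, $\D(G)=2n$ for every Frobenius group whose kernel is cyclic of sufficiently large order $n$.
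\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite multiplicative group. A non-empty sequence over $G$ is \emph{product-one} if its terms can be ordered so that their product is $1$. It is \emph{minimal} if, in addition, it cannot be partitioned into two product-one sequences. The \emph{large Davenport constant} $\D(G)$ is the greatest length of a minimal product-one sequence. The \emph{small Davenport constant} $\dd(G)$ is the greatest length of a sequence with no product-one subsequence.

For abelian groups, $\D(G)=\dd(G)+1$. For other groups the two problems are different, because deleting a product-one subsequence from a product-one sequence need not leave a product-one sequence. The minimal product-one sequences are the atoms of the monoid of product-one sequences, so it is $\D(G)$ that governs factorizations in this monoid. We refer to \cite{CDG} for this point of view and its links with invariant theory.

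Exact values for non-abelian groups are scarce. They include the following:
\begin{itemize}
\item $\D(G)=|G|/2+|G'|$ if $G$ is non-cyclic and has a cyclic subgroup of index $2$ (A.~Geroldinger and D.~J.~Grynkiewicz, \cite{GG});
\item $\D(G)=2q$ if $G$ is non-abelian of order $pq$, where $p<q$ are primes (D.~J.~Grynkiewicz, \cite{Gr});
\item the values for the groups of order less than $32$ (K.~Cziszter, M.~Domokos and I.~Sz\"oll\H{o}si, \cite{CDS}).
\end{itemize}
There is also a general upper bound.

\begin{theorem}[Grynkiewicz, \cite{Gr}]\label{grynk}
Every finite group satisfies $\D(G)\le\dd(G)+2|G'|-1$.
\end{theorem}

As far as we know, $\D(G)$ has remained undetermined even for the subgroups of the affine group $\mathrm{AGL}(1,q)$, $q$ prime, whose small Davenport constants were found by J.~Bass \cite{Bas}. For $\mathrm{AGL}(1,q)$ itself, Theorem~\ref{grynk} gives the upper bound $4q-4$.

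In this article we treat these groups as part of a larger family. Let
$$G=C_n\rtimes_s C_m=\langle x,y\mid x^m=y^n=1,\ x^{-1}yx=y^s\rangle,$$
where $e=\ord_n(s)\ge2$ divides $m$. Put $c=m/e$ and assume that
\begin{equation}\label{hyp}
\gcd(m,n)=1\qquad\text{and}\qquad\gcd(s^j-1,n)=1\quad\text{for }0<j<e.
\end{equation}
The second condition is automatic if $n$ is prime. The groups with $c=1$ are exactly the Frobenius groups with cyclic kernel. Our result is the following.

\begin{theorem}\label{main}
There is an absolute constant $N$ with the following property. If $G=C_n\rtimes_sC_m$ satisfies \eqref{hyp}, then $\D(G)\ge(c+1)n$, and equality holds whenever $n>N$ or $c\ge2n^3$. Thus
$$\D(G)=(c+1)n$$
for all but finitely many of these groups.
\end{theorem}

\begin{corollary}
Every Frobenius group with cyclic kernel of order $n>N$ has large Davenport constant $2n$. In particular, $\D(\mathrm{AGL}(1,q))=2q$ for all primes $q>N$.
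\end{corollary}

Our constant $N$ is explicit but enormous. We expect the formula to hold for the finitely many remaining groups too, but we do not prove this.

\section{Notation}

Sequences are finite and unordered, and repetition is allowed. If $S$ is a sequence and $T$, $U$ are disjoint subsequences, then
\begin{itemize}
\item $|S|$ is the number of terms of $S$;
\item $TU$ is the union of $T$ and $U$, and $ST^{-1}$ is what remains of $S$ when $T$ is deleted;
\item $\pi(S)$ is the set of products of all the terms of $S$, taken in all possible orders. For the empty sequence it is $\{1\}$.
\end{itemize}
We use freely that $\dd(L)+1\le\D(L)\le|L|$ for every finite group $L$.

From now on $G=C_n\rtimes_sC_m$ satisfies \eqref{hyp}. We write
\begin{itemize}
\item $H=\langle y\rangle=G'$. All subgroups of $H$ are normal in $G$;
\item $Z=\langle x^e\rangle$ for the centre, which has order $c$, and $F=H\times Z$, which is cyclic of order $cn$;
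\item $\sigma\colon G\to\langle s\rangle\le\Z_n^*$ for the homomorphism given by $ghg^{-1}=h^{\sigma(g)}$, $h\in H$. Its kernel is $F$.
\end{itemize}
A \emph{complement} is a conjugate of $\langle x\rangle$. It has order $ce$ and meets $F$ in $Z$. An element $g$ is a \emph{twist} if $g^2\notin F$, and a \emph{reflection} if $g\notin F$ and $g^2\in F$.

By \eqref{hyp}, the difference of two distinct elements of $\langle s\rangle$ is a unit modulo $n$. This has the following consequences.
\begin{enumerate}
\item[(G1)] Every divisor of $n$ is congruent to $1$ modulo $e$. In particular, if $e\ge3$, all prime divisors of $n$ are at least $5$. Every reflection $r$ has $\sigma(r)=-1$.
\item[(G2)] Let $K\le H$, $t\in H\setminus K$ and $z\in Z$. The conjugates of $tz$ by elements from distinct cosets of $F$ lie in distinct cosets of $K$.
\item[(G3)] If $g\notin F$, then $C_G(g)$ is a complement. Moreover, for $K\le H$ we have $gg'g^{-1}g'^{-1}\in K$ if and only if $g'\in KC_G(g)$.
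\end{enumerate}
To see (G3), note that for $e\nmid j$ the $H$-conjugates of $x^j$ fill $x^jH$, and that $gg'g^{-1}g'^{-1}=h^{\sigma(g)-1}$ if $g'\in hC_G(g)$ with $h\in H$.

The set $\pi(S)$ always lies in one coset of $H$. We call $S$ \emph{full} if $\pi(S)$ is the whole coset. A sequence with a full subsequence is full. The \emph{stabilizer} of a non-empty subset $X$ of a coset of $H$ is $\{h\in H: Xh=X\}$.

We call $S$ \emph{closed} if $\pi(S)\subseteq F$. A \emph{block} is a non-empty closed sequence with no proper non-empty closed subsequence. Every closed sequence is a disjoint union of blocks. The \emph{prefixes} of an ordered sequence $(g_1,\dots,g_l)$ are $1,g_1,\dots,g_1\cdots g_{l-1}$. In any ordering of a block, the prefixes lie in distinct cosets of $F$. Hence a block has at most $e$ terms.

Finally, let $V$ be an ordered sequence with product $v$, and let $U_1,\dots,U_r$ be closed sequences. Inserting each $U_i$ after a prefix of $V$, and using that $F$ is abelian and normal, we obtain
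\begin{equation}\label{insert}
\pi(VU_1\cdots U_r)\supseteq Y_1\cdots Y_r\,v,\qquad Y_i=\{ufu^{-1}: u\text{ a prefix of }V,\ f\in\pi(U_i)\}.
\end{equation}

\section{Auxiliary results}

We need three classical theorems. The first contains the Cauchy--Davenport inequality.

\begin{theorem}[Kneser, see {\cite[Chapter 6]{GrBook}}]
Let $Y_1,\dots,Y_r$ be non-empty subsets of a finite abelian group, and let $K$ be the stabilizer of $Y_1\cdots Y_r$. Then
$$|Y_1\cdots Y_r|\ge|K|+\sum_{i=1}^r\bigl(|Y_iK|-|K|\bigr).$$
\end{theorem}

\begin{theorem}[Scherk, \cite{Sch}]
Let $X$ and $Y$ be finite subsets of an abelian group, both containing $1$. If $1=1\cdot1$ is the only representation of $1$ in $XY$, then $|XY|\ge|X|+|Y|-1$.
\end{theorem}

\begin{theorem}[Bovey--Erd\H{o}s--Niven, \cite{BEN}]\label{ben}
Let $W$ be a sequence over a cyclic group of order $e\ge3$ with no product-one subsequence. If $|W|\ge(e+1)/2$, then some element occurs in $W$ at least $2|W|-e+1$ times.
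\end{theorem}

Our first lemma finds product-one subsequences inside closed sequences. It builds on the observation that the cyclic shifts of a block have distinct products, which comes from Bass \cite{Bas}; see also \cite{BR}.

\begin{lemma}\label{closed}
Every closed sequence of length at least $cn$ has a product-one subsequence. Consequently, $\dd(G)\le cn+e-2$.
\end{lemma}

\begin{proof}
Let $R$ be closed, with no product-one subsequence. For a subsequence $V$ of $R$, let $\Sigma(V)$ be the set of elements of $F$ that are products of non-empty subsequences of $V$. Then $|\Sigma(R)|\le cn-1$, so it is enough to prove that $|R|<cn$ or $|R|\le|\Sigma(R)|$. If $V$ and $V'$ are disjoint, Scherk's theorem applied to $\Sigma(V)\cup\{1\}$ and $\Sigma(V')\cup\{1\}$ gives
\begin{equation}\label{super}
|\Sigma(VV')|\ge|\Sigma(V)|+|\Sigma(V')|.
\end{equation}

Split $R$ into blocks and order each block. Let $A_1,\dots,A_k$ be the blocks whose product lies in $Z$, with $A_1$ the longest. Let $z_j$ be the product of $A_1\cdots A_j$, with $z_0=1$. The elements $z_0,\dots,z_k$ of $Z$ are distinct, so $k<c$. If there are no other blocks, then $|R|\le(c-1)e<cn$.

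Suppose that $B$ is a block with product $f\notin Z$. By (G2), its cyclic shifts give $|B|$ distinct conjugates of $f$, so $|\Sigma(B)|\ge|B|$. For $1\le j\le k$, inserting $B$ into $A_1$ and appending $A_2,\dots,A_j$ gives $|A_1|$ distinct products in $z_jfH$. The cosets $z_jfH$, $0\le j\le k$, are distinct. Hence
$$|\Sigma(BA_1\cdots A_k)|\ge|BA_1\cdots A_k|.$$
Adding the remaining blocks by means of \eqref{super}, we get $|\Sigma(R)|\ge|R|$.

The last assertion follows because any sequence becomes closed after at most $e-1$ terms are deleted.
\end{proof}

The next lemma shows that a long minimal sequence cannot lie almost entirely in a subgroup. The proof adapts the rearrangement method of Grynkiewicz \cite{Gr}.

\begin{lemma}\label{major}
Let $S$ be a minimal product-one sequence with exactly $k$ terms outside a subgroup $L\le G$. Then $|S|\le\D(L)+n+k-2$.
\end{lemma}

\begin{proof}
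We may assume $k\ge1$. For a subsequence $T$, let $k_T$ be the number of its terms outside $L$. Consider pairs $(T,W)$, where $T$ is a non-empty subsequence and $W$ is an ordering of $ST^{-1}$, such that
\begin{itemize}
\item the inverse $u$ of the product of $W$ belongs to $\pi(T)$, and
\item $|T|\le|\pi(T)|-1+k_T$.
\end{itemize}
One such pair is obtained by shifting a product-one ordering of $S$ cyclically until it starts outside $L$, and taking its first term as $T$. Choose a pair with $|T|$ maximal.

Suppose that $W$ has a term outside $L$. Keeping $T$ fixed, choose $W$ so that the first such term comes as early as possible. Write $W=(g,W')$. If $g\notin L$, then the pair $(Tg,W')$ contradicts the maximality of $T$. If $g\in L$ and $g^{-1}ug\in\pi(T)$, then the ordering $(W',g)$ contradicts the choice of $W$. In the remaining case, $\pi(Tg)$ contains both $g\pi(T)$ and $ug\notin g\pi(T)$. Then $|\pi(Tg)|>|\pi(T)|$, and $(Tg,W')$ again contradicts maximality.

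So all terms of $W$ lie in $L$, and hence $u\in L$. The sequence $(u,W)$ is a minimal product-one sequence over $L$, since a splitting of it would give a splitting of $S$ on replacing $u$ by $T$. Therefore $|W|\le\D(L)-1$, while $|T|\le n-1+k$.
\end{proof}

We call a sequence \emph{long} if it is a minimal product-one sequence with more than $(c+1)n$ terms. The upper bound in Theorem~\ref{main} says that there are no long sequences.

\begin{corollary}\label{long}
Let $e\ge3$ and let $S$ be long.
\begin{enumerate}[(a)]
\item If $T$ is a full subsequence, then $ST^{-1}$ has no product-one subsequence.
\item No subsequence of length at most $n+1$ is both closed and full.
\item For every $L\le G$, at least $cn-\D(L)+3$ terms of $S$ lie outside $L$.
\item Let $L$ be a complement. At least $c(n-e)+3$ terms of $S$ lie outside $L$. If $1<K<H$, at least $cn/5$ terms lie outside $KL$.
\end{enumerate}
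\end{corollary}

\begin{proof}
If $U$ were a product-one subsequence of $ST^{-1}$, then $SU^{-1}$ would be full with $\pi(SU^{-1})=H$, and $S$ would split. This proves (a). Part (b) follows from (a) and Lemma~\ref{closed}, and (c) follows from Lemma~\ref{major}.

The first claim of (d) is a case of (c). For the second, $KL$ satisfies \eqref{hyp} with $|K|$ in place of $n$ and with the same $e$ and $c$. By (G1), $e<|K|\le n/5$. Theorem~\ref{grynk} and Lemma~\ref{closed} give
$$\D(KL)\le c|K|+e+2|K|\le(c+3)|K|\le4cn/5,$$
and (c) applies.
\end{proof}

In view of part (b), we look for short full subsequences. The simplest way to enlarge a set of products is to add two terms that do not commute.

\begin{lemma}\label{pairs}
Let $T$ be a subsequence of $S$, possibly empty, and let $X\subseteq\pi(T)$ be non-empty with stabilizer of order $d$. Suppose that $ST^{-1}$ has at least $2n/d$ terms outside $F$, and at least $2n/d$ terms outside $KL$ for each proper subgroup $K<H$ and each complement $L$. Then $T$ can be made full by adding fewer than $2n/d$ terms.
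\end{lemma}

\begin{proof}
Suppose that the stabilizer $K$ of $X$ is not $H$. Choose unused terms $g\notin F$ and $g'\notin KC_G(g)$, add them to $T$, and replace $X$ by $Xgg'\cup Xg'g$. The new set is again a union of cosets of $K$, and by (G3) it is larger than $X$. So each step gains at least $d$ elements. There are at most $n/d-1$ steps, and the required terms are always available.
\end{proof}

For $d=1$ this costs almost $2n$ terms, which is too many. We now show that twists produce much faster growth. Fix
$$\ell=2^{17},\qquad Q=\ell^{34},\qquad N=Q!.$$
A pair $(g,g')$ is \emph{good} if $g$ is a twist and $gg'g^{-1}g'^{-1}$ has order greater than $Q$. The averaging in the next proof is that of Erd\H{o}s and Heilbronn \cite{EH} and of Coulhon and Saloff-Coste \cite{CS}.

\begin{lemma}\label{growth}
If $T$ is a disjoint union of $136\ell$ good pairs, then $|\pi(T)|>\ell^2/2$.
\end{lemma}

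\begin{proof}
Let $U$ be a sequence such that $X=\pi(U)$ has at most $\ell^2/2$ elements. Let $(g,g')$ be a good pair and put $b=|\pi(Ugg')|-|X|$. We claim that $b\ge|X|/(4\ell)$. This implies the lemma, because $(1+1/(4\ell))^{136\ell}\ge2^{34}=\ell^2$.

Put $t=gg'g^{-1}g'^{-1}$, let $q>Q$ be its order, and write $a=\sigma(g)$. The maps $\alpha(u)=gug^{-1}$ and $\tau(u)=ut$ permute the coset of $H$ containing $X$. For a permutation $\omega$ of this coset, let $\lambda(\omega)=|\omega(X)\setminus X|$. Then
$$\lambda(\omega^{-1})=\lambda(\omega),\qquad\lambda(\omega\omega')\le\lambda(\omega)+\lambda(\omega').$$
The set $\pi(Ugg')$ contains both
$$Xgg'\cup gXg'=(X\cup\alpha(X))gg'\qquad\text{and}\qquad Xg'g\cup Xgg'=(X\cup\tau(X))g'g.$$
Hence $\lambda(\alpha)\le b$ and $\lambda(\tau)\le b$.

The map $\alpha^j\tau\alpha^{-j}$ is right multiplication by $t^{a^j}$. Consider the two lists of exponents
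$$i+ja\quad(0\le i,j<\ell),\qquad\qquad\sum_{j=0}^{33}\varepsilon_ja^j\quad(\varepsilon_j\in\{0,1\}),$$
each of which has $\ell^2$ entries. Right multiplication by the corresponding power of $t$ is given by $\tau^i\alpha\tau^j\alpha^{-1}$ or by $\tau^{\varepsilon_0}\alpha\tau^{\varepsilon_1}\cdots\alpha\tau^{\varepsilon_{33}}\alpha^{-33}$. These words have length at most $2\ell$.

At least one of the lists has no repetition modulo $q$. Indeed, a repetition in the first gives $va\equiv u\pmod q$ with $|u|,|v|<\ell$ and $(u,v)\ne(0,0)$. Since $a$ and $a\pm1$ are units modulo $q$, we have $uv\ne0$ and $u\ne\pm v$. A repetition in the second gives a non-zero polynomial $f$ of degree at most $33$, with coefficients in $\{0,\pm1\}$, such that $f(a)\equiv0\pmod q$. The integer $v^{33}f(u/v)$ is then divisible by $q$ and has absolute value at most $34\ell^{33}<q$, so it is zero. This is impossible, since the rational roots of $f$ lie in $\{0,\pm1\}$.

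We have thus found $\ell^2$ distinct elements $h\in H$ with $|Xh\setminus X|\le2\ell b$. As $\sum_{h\in H}|Xh\cap X|=|X|^2$, one of them satisfies $|Xh\cap X|\le|X|^2/\ell^2\le|X|/2$. Hence $2\ell b\ge|X|/2$.
\end{proof}

\begin{corollary}\label{short}
Let $n>N$. Suppose that a sequence $S$ has at least $n/100$ twists, and at least $n/100$ terms outside $KL$ for each proper subgroup $K<H$ and each complement $L$. Then $S$ has a full subsequence of length at most $n/100$.
\end{corollary}

\begin{proof}
Put $r=\lceil4n/\ell^2\rceil$. Since $1088/\ell<0.009$, we have
\begin{equation}\label{budget}
272\ell r+8n/\ell^2<n/100.
\end{equation}
The elements of $H$ of order at most $Q$ generate a subgroup $K_0$, which is proper because $n>Q!$. By (G3), a twist $g$ forms a good pair with any $g'\notin K_0C_G(g)$. By \eqref{budget} we can therefore choose disjoint subsequences $T_1,\dots,T_r$, each made of $136\ell$ good pairs.

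The set $X=\pi(T_1)\cdots\pi(T_r)$ is a translate of a product of $r$ subsets of $H$, each with more than $\ell^2/2$ elements. If its stabilizer has order $d$, then Kneser's theorem gives $n>r(\ell^2/2-d)$, so $d>\ell^2/4$. By \eqref{budget}, Lemma~\ref{pairs} applies to $T_1\cdots T_r$ and $X$, and gives the required subsequence.
\end{proof}

The case $e=n-1$ also needs a standard sum-product estimate of the kind found in \cite{Sar}.

\begin{lemma}\label{sumprod}
Let $p>10^8$ be prime, and let $M_1,\dots,M_4\subseteq\Z_p^*$ each have at least $p/10$ elements. Then $M_3(M_1+M_2)+M_4=\Z_p$.
\end{lemma}

\begin{proof}
Write $\widehat M(r)=\sum_{u\in M}\exp(2\pi iru/p)$. For any $w$, the number of solutions of $u_3(u_1+u_2)+u_4=w$ with $u_j\in M_j$ differs from $p^{-1}\prod_j|M_j|\ge10^{-4}p^3$ by at most
$$\frac1p\sum_{r\ne0}|\widehat M_4(r)|\sum_{u\in M_3}|\widehat M_1(ru)|\,|\widehat M_2(ru)|\le\frac1p\cdot p^{3/2}\cdot p^2=p^{5/2}.$$
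Here we used the Cauchy--Schwarz inequality and Parseval's identity. So there is a solution.
\end{proof}

\section{Sequences in groups with a large centre}

Corollary~\ref{short} requires $n>N$. For smaller $n$ there are still infinitely many groups, because $c$ is unbounded. This section deals with them.

\begin{proposition}\label{centre}
If $e\ge3$ and $c\ge2n^3$, then there is no long sequence over $G$.
\end{proposition}

\begin{proof}
Suppose that $S$ is long. By Corollary~\ref{long}(c) and (d), some term lies outside $F$, and at least $c$ terms lie outside $KL$ for each proper subgroup $K<H$ and each complement $L$.

We first find a full subsequence $T$ with $|T|\le2n$. If at least $2n$ terms lie outside $F$, we apply Lemma~\ref{pairs} to the empty sequence. Otherwise, start with one term $g\notin F$ and with $X=\{g\}$. While the stabilizer $K$ of $X$ is not $H$, there is an unused term $f\in F\setminus KZ$, because $c>3n$. Add it, and replace $X$ by $Xf\cup fX$. Since $X\subseteq gF$, we have $fX=Xg^{-1}fg$, which differs from $Xf$ by (G2). So the process stops within $n-1$ steps.

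By Corollary~\ref{long}(a), the sequence $ST^{-1}$ has no product-one subsequence. For each element of $G/Z$ of order $d<n$, arrange the terms of $ST^{-1}$ having this image into as many batches of size $d$ as possible. Each batch has product in $Z$, so there are fewer than $c$ batches altogether. As $|G/Z|<n^2$, fewer than $n^3$ such terms are left over. The number of terms whose image in $G/Z$ has order at least $n$ is therefore at least
$$(c+1)n-2n-(c-1)(n-1)-n^3=c-1-n^3\ge n.$$
The image of an element outside $F$ has order dividing $e$. Hence all these terms have the form $tz$, with $\langle t\rangle=H$ and $z\in Z$.

Choose a block $B$ of $S$ containing a term outside $F$. Its length $b$ satisfies $2\le b<n$, and it has no term in $F$. Insert $r=n+1-b$ of the terms $tz$ into $B$, as in \eqref{insert}. If the stabilizer of $Y_1\cdots Y_r$ were a proper subgroup of $H$, then (G2) and Kneser's theorem would give $|Y_1\cdots Y_r|\ge1+r(b-1)\ge n$, which is absurd. So we have a closed full subsequence of length $n+1$, contrary to Corollary~\ref{long}(b).
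\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with the lower bound, using a construction like those in \cite{GG,Gr}. Let $w$ generate $F$, and put $x'=w^{1-n}x^{-1}w$. Let $S$ consist of $x$, $x'$ and $(c+1)n-2$ copies of $w$. It is product-one, since $xw^{n-1}x'w^{cn-1}=1$.

In a splitting of $S$, the terms $x$ and $x'$ must lie in the same part, and the other part must consist of exactly $cn$ copies of $w$. After a cyclic shift, the first part gives $xw^ix'w^{n-2-i}=1$ for some $0\le i\le n-2$. This says that $x$ commutes with $w^{n-1-i}$, which is false because $n\nmid n-1-i$. So $S$ is minimal and $\D(G)\ge(c+1)n$.

For $e=2$ the upper bound is the theorem of \cite{GG} quoted in the introduction. By Proposition~\ref{centre}, it remains to derive a contradiction from the assumptions that $e\ge3$, $n>N$ and $S$ is long. By (G1), either $e\le(n-1)/2$, or $e=n-1$ and $n$ is prime. We distinguish three cases.

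\medskip
\noindent\textbf{(1) Case of fewer than $n/100$ twists.}
By Corollary~\ref{long}(c), at least three terms lie outside $F$. If $S$ had no twist, it would lie in a group containing $F$ with index $2$ and having commutator subgroup $H$. Then \cite{GG} would give $|S|\le cn+n$. So $S$ has a twist. It has at least two, because the values of $\sigma$ on the twists multiply to $\pm1$.

Let $V$ consist of all the twists, together with one reflection if their number is odd, and two reflections if their number is even and positive. Then $V$ is closed and $3\le|V|\le n/100+2$. We can order $V$ so that it starts with $g,g'$, where $g$ is a twist and $gg'\notin F$. Indeed, if $g_1$ is a twist and $g_1g_2,g_1g_3\in F$, then $g_2$ is a twist and $g_2g_3\notin F$. The prefixes $1$, $g$, $gg'$ lie in distinct cosets of $F$.

A \emph{unit} is a subsequence $U$ of $SV^{-1}$ consisting either of one term $f\in F$ or of two reflections $r,r'$. Put, respectively,
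$$Y_U=\{f,\ gfg^{-1},\ gg'f(gg')^{-1}\}\qquad\text{or}\qquad Y_U=\{rr',\ r'r,\ grr'g^{-1},\ gr'rg^{-1}\}.$$
Write $f$, or $rr'$, as $tz$ with $t\in H$ and $z\in Z$. In the second case, $Y_U=\{t^{\pm1}z,\ t^{\pm\sigma(g)}z\}$. For $K\le H$, call $U$ \emph{$K$-trivial} if $t\in K$. Then $Y_U$ lies in one coset of $K$. If $U$ is not $K$-trivial, then by (G2) the set $Y_U$ meets three, respectively four, cosets of $K$, so that
\begin{equation}\label{unit}
|Y_UK|-|K|\ge\tfrac32|U|\,|K|.
\end{equation}

For a family $\mathcal U$ of disjoint units, let $X(\mathcal U)=\prod_{U\in\mathcal U}Y_U$ and $\|\mathcal U\|=\sum_{U\in\mathcal U}|U|$. Call $\mathcal U$ \emph{irredundant} if deleting any unit decreases $|X(\mathcal U)|$. An equality $|XY|=|X|$ means that $XY$ is a translate of $X$. Hence subfamilies of irredundant families are irredundant.

Let $\mathcal U$ be irredundant, and suppose that $X(\mathcal U)$ has stabilizer $K\ne H$. By Kneser's theorem and \eqref{unit}, the units that are not $K$-trivial have total length at most $2n/(3|K|)$. There are fewer than $|K|$ units that are $K$-trivial, since their partial products grow strictly and each lies in a coset of $K$. By (G1), either $K=1$ or $5\le|K|\le n/5$. Therefore
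\begin{equation}\label{cost}
\|\mathcal U\|\le\frac{2n}3\quad\text{if }K=1,\qquad\qquad\|\mathcal U\|\le\frac{2n}{3|K|}+2|K|\le\frac{2n}5+10\quad\text{if }K\ne1.
\end{equation}

Now choose an irredundant family $\mathcal U$ with $|X(\mathcal U)|$ as large as possible among all families. Suppose that $|X(\mathcal U)|=n$. Deleting one unit and applying \eqref{cost} gives $\|\mathcal U\|\le2n/3+2$. By \eqref{insert}, the union of $V$ and the units of $\mathcal U$ is closed and full. It has fewer than $n$ terms, contrary to Corollary~\ref{long}(b).

Hence $X(\mathcal U)$ has stabilizer $K\ne H$. By maximality, every unit disjoint from the members of $\mathcal U$ is $K$-trivial. The square of a reflection lies in $Z$, by (G3). It follows that all terms not used in $V$ or $\mathcal U$ lie in one subgroup of the form $KZ$ or $KZ\langle r\rangle$, with $r$ a reflection. This subgroup has order at most $2c|K|$. Corollary~\ref{long}(c) now gives
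$$n/100+2+\|\mathcal U\|\ge c(n-2|K|)\ge n-2|K|.$$
The right-hand side is $n-2$ if $K=1$, and at least $3n/5$ otherwise. Both possibilities contradict \eqref{cost}.

\medskip
\noindent\textbf{(2) Case of at least $n/100$ twists and $e\le(n-1)/2$.}
By Corollaries~\ref{long}(d) and~\ref{short}, there is a full subsequence $T$ with $|T|\le n/100$. Delete blocks from $ST^{-1}$ until at most $e-1$ terms remain. Together with $T$, these terms form a closed full sequence of length less than $n$. This contradicts Corollary~\ref{long}(b).

\medskip
\noindent\textbf{(3) Case of at least $n/100$ twists and $e=n-1$.}
Here $n=p$ is prime and $\sigma(G)=\Z_p^*$. We consider two subcases.

\medskip
\noindent\textbf{(3.1) Subcase in which fewer than $p/100$ terms lie outside some complement $L$.}
For a sequence $W$ over $L$, let $M(W)$ be the set of values of $\sigma$ on the products of its subsequences, the empty one included. We construct disjoint subsequences $W_1,\dots,W_4$ of $S$, with terms in $L$, such that
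$$|W_i|<p/10\le|M(W_i)|.$$
Start each $W_i$ empty. While $|M(W_i)|<p/10$, the elements $b\in L$ with $\sigma(b)M(W_i)=M(W_i)$ form a proper subgroup $L_0$ of $L$. By Corollary~\ref{long}(c), more than $p/2$ terms lie outside $L_0$, and so more than $0.49p$ lie in $L\setminus L_0$. One of these is unused, and adding it to $W_i$ enlarges $M(W_i)$. This completes the construction. Put $M_i=M(W_i)$.

By Corollary~\ref{long}(d), there are three terms $g_1,g_2,g_3$ outside $L$. Write the elements of $G$ as $y^ab$ with $b\in L$, and call $a\in\Z_p$ the \emph{coordinate}. Each $g_i$ has non-zero coordinate. Placing some terms of $W_i$ to the left of an element, and the others to its right, multiplies its coordinate by any prescribed element of $M_i$.

Surround $g_1$ by $W_1$ and $g_2$ by $W_2$ in this way. Surround the product of the two results by $W_3$, and multiply by $g_3$ surrounded by $W_4$. The coordinates obtained form a set
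$$M_3(a_1M_1+a_2M_2)+a_3M_4,\qquad a_1,a_2,a_3\in\Z_p^*.$$
By Lemma~\ref{sumprod}, the sequence $T=g_1g_2g_3W_1W_2W_3W_4$ is full. But $ST^{-1}$ has more than $(c+1)p-0.41p>|L|$ terms in $L$, so it has a product-one subsequence. This contradicts Corollary~\ref{long}(a).

\medskip
\noindent\textbf{(3.2) Subcase in which at least $p/100$ terms lie outside every complement.}
By Corollary~\ref{short}, there is a full subsequence $T$ with $|T|\le p/100$. Let $W$ be a shortest subsequence of $ST^{-1}$ such that $TW$ is closed. Then $W$ contains no block, so $|W|\le p-2$. On the other hand, $|W|>0.99p$ by Corollary~\ref{long}(b).

By Theorem~\ref{ben}, the map $\sigma$ takes a single value $\xi$ on more than $0.98p$ terms of $W$. As $W$ contains no block, $\xi$ generates $\Z_p^*$. Call a term $g$ of $S$ a \emph{$\xi$-term} if $\sigma(g)=\xi$. Fewer than $0.02p$ terms of $W$, and fewer than $0.03p$ terms of $TW$, are not $\xi$-terms.

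Split $TW$ into blocks and discard those of length $1$. If some block has at least $0.4p$ $\xi$-terms, call it $V$. Otherwise, let $V$ be a union of blocks having between $0.4p$ and $0.8p$ $\xi$-terms. In both cases $V$ is closed, has no term in $F$, and has at least $0.4p$ $\xi$-terms. Moreover, either $|V|\le p-2$, or $V$ is a block of length $p-1$. We establish three facts.

\smallskip
\emph{(i) At most two terms of $S$ lie in $F\setminus Z$.}
Suppose that there are three. Order $V$ with its $\xi$-terms first, so that its prefixes meet at least $0.4p$ cosets of $F$. By \eqref{insert}, (G2) and the Cauchy--Davenport inequality, adding the three terms makes $V$ full. If $V$ is a block of length $p-1$, then its prefixes meet $p-1$ cosets, and two of the terms suffice. Either way we obtain a closed full subsequence of length at most $p+1$, contrary to Corollary~\ref{long}(b).

\smallskip
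\emph{(ii) Some complement $L$ contains all but fewer than $p/100$ of the $\xi$-terms of $S$.}
The $\xi$-terms are twists. If (ii) failed, Corollary~\ref{short} would give a full sequence made of at most $p/100$ $\xi$-terms. By exchanging $\xi$-terms, we could make $V$ contain this sequence, while keeping $V$ closed and of the same length. This again contradicts Corollary~\ref{long}(b).

\smallskip
\emph{(iii) Fewer than $0.02p$ terms $g$ of $S(TW)^{-1}$ have $\sigma(g)\notin\{1,\xi\}$.}
Write $\sigma(g)=\xi^j$ with $2\le j\le p-2$. If $j\le0.98p$, then $g$ could replace $j$ of the $\xi$-terms of $W$, and $W$ would not be shortest. So $\sigma(g)=\xi^{-i(g)}$ with $1\le i(g)<0.02p$. Similarly, the product of $W$ has $\sigma$-value $\xi^{-i_0}$ with $1\le i_0<0.02p$, since otherwise at most $0.98p$ $\xi$-terms could replace all of $W$.

Suppose that there are at least $0.02p$ such terms $g$. Take them one by one until the sum of the $i(g)$ reaches $i_0$. This uses fewer than $0.02p$ terms, and the sum exceeds $i_0$ by less than $0.02p$. Cancel the excess with $\xi$-terms of $W$. The result can replace $W$ and has fewer than $0.04p$ terms, a contradiction.

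\smallskip
Recall that $Z\subseteq L$. By (i)--(iii) and the bound on the terms of $W$ that are not $\xi$-terms, at most $2+0.01p+0.02p+0.02p$ terms of $ST^{-1}$ lie outside $L$. Hence $ST^{-1}$ has more than $(c+1)p-0.07p>|L|$ terms in $L$, and so it has a product-one subsequence. This contradicts Corollary~\ref{long}(a), and the proof is complete. \qed

\begin{thebibliography}{99}

\bibitem{Bas} J.~Bass, \emph{Improving the Erd\H{o}s--Ginzburg--Ziv theorem for some non-abelian groups}, J. Number Theory \textbf{126} (2007), 217--236.

\bibitem{BEN} J.~D.~Bovey, P.~Erd\H{o}s and I.~Niven, \emph{Conditions for a zero sum modulo $n$}, Canad. Math. Bull. \textbf{18} (1975), 27--29.

\bibitem{BR} F.~E.~Brochero Mart\'{\i}nez and S.~Ribas, \emph{Extremal product-one free sequences in $C_q\rtimes_sC_m$}, arXiv preprint (2016).

\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

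\bibitem{CDG} K.~Cziszter, M.~Domokos and A.~Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, in: Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, 43--95.

\bibitem{CDS} K.~Cziszter, M.~Domokos and I.~Sz\"oll\H{o}si, \emph{The Noether numbers and the Davenport constants of the groups of order less than $32$}, J. Algebra \textbf{510} (2018), 513--541.

\bibitem{EH} P.~Erd\H{o}s and H.~Heilbronn, \emph{On the addition of residue classes mod $p$}, Acta Arith. \textbf{9} (1964), 149--159.

\bibitem{GG} A.~Geroldinger and D.~J.~Grynkiewicz, \emph{The large Davenport constant I: Groups with a cyclic, index $2$ subgroup}, J. Pure Appl. Algebra \textbf{217} (2013), 863--885.

\bibitem{Gr} D.~J.~Grynkiewicz, \emph{The large Davenport constant II: General upper bounds}, J. Pure Appl. Algebra \textbf{217} (2013), 2221--2246.

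\bibitem{GrBook} D.~J.~Grynkiewicz, \emph{Structural Additive Theory}, Developments in Mathematics 30, Springer, 2013.

\bibitem{Sar} A.~S\'ark\"ozy, \emph{On sums and products of residues modulo $p$}, Acta Arith. \textbf{118} (2005), 403--409.

\bibitem{Sch} P.~Scherk, \emph{Distinct elements in a set of sums}, Amer. Math. Monthly \textbf{62} (1955), 46--47.

\end{thebibliography}

\end{document}
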